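\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathcal{P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\set}[1]{\left\lbrace #1\right\rbrace}
\newcommand{\cw}{\curlywedge}
\newcommand{\cb}{\mathrm{CB}}
\newcommand{\ks}{K_\sigma}
\newcommand{\Fc}{F_{\aleph_0}}
\newcommand{\cB}{\ol{B}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cat}{{}^\smallfrown}

\begin{document}
\title{\bf Sharp bounds for Cantor-Bendixson type ranks on Polish spaces}
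\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quorning associated with each presentation $\p$ of a Polish space $X$ a co-analytic rank $\phi_\p$ on the countable closed subsets of $X$. For $\sigma$-compact $X$ she bounded $\phi_\p$ in terms of an ordinal product of the Cantor-Bendixson rank and the $\ks$-rank of $X$. We replace the product by a sum and find the best possible bound. We show that $X$ is $\sigma$-compact exactly when $\phi_\p$ exceeds the Cantor-Bendixson rank by at most a fixed countable ordinal. In that case a suitable presentation satisfies $\phi_\p(F)\leq\omega\,\Theta(|F|_\cb,|X|_{\ks})$, where $\Theta$ is an explicit operation bounded by the natural sum. No value of this bound can be lowered. We also compute the largest value of $\phi_\p(F)$ for each countable compact set $F$.
\end{abstract}

\section*{Introduction}

The countable closed subsets of a Polish space $X$ form a co-analytic subset $\Fc(X)$ of the Effros Borel space $F(X)$. The classical measure of the complexity of $F\in\Fc(X)$ is its Cantor-Bendixson rank $|F|_\cb$. This is a co-analytic rank only when $X$ is $\sigma$-compact, so in other spaces the Boundedness Theorem cannot be applied to it.

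Quorning \cite{Q} found a substitute that works in every Polish space. A presentation $\p$ of $X$ is a choice of a complete compatible metric and a dense sequence. It determines a countable family of balls, and a derivative on sets of such balls produces a co-analytic rank $\phi_\p\colon\Fc(X)\to\omega_1$ with $|F|_\cb\leq\phi_\p(F)$. The main theorems of \cite{Q} concern inequalities in the other direction. By \cite[Theorem 0.2]{Q}, the space $X$ is compact if and only if
\begin{equation}\label{oldcompact}
\phi_\p(F)<\omega|F|_\cb
\end{equation}
for all $\p$ and all non-empty $F\in\Fc(X)$, and for non-compact $X$ no function of $|F|_\cb$ bounds all the ranks $\phi_\p$ at once. By \cite[Theorem 0.3]{Q}, the space $X$ is $\sigma$-compact if and only if for each $\p$ there are $\alpha_\p,\beta_\p<\omega_1$ with
\begin{equation}\label{old}
\phi_\p(F)\leq(\omega|F|_\cb+\alpha_\p)|X|_{\ks}+\beta_\p
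\end{equation}
for all $F\in\Fc(X)$. Here $|X|_{\ks}$ counts the steps in the transfinite removal of points having a compact neighbourhood. We know of no later improvement of these estimates. All statement numbers and comparisons refer to the arXiv version of \cite{Q}.

Our aim is to find the optimal form of \eqref{old}. It turns out that the two ranks should be added rather than multiplied. The relevant addition is a variant $\Theta$ of the natural (Hessenberg) sum $\oplus$. It vanishes if one of its arguments is $0$, and for $\alpha\geq1$, any $\beta$ and any limit ordinal $\lambda$ it is given by
\begin{equation}\label{formula}
\Theta(\alpha,\beta+1)=(\alpha\oplus\beta)+\epsilon(\alpha,\beta),\qquad
\Theta(\alpha,\lambda)=\sup_{\gamma<\lambda}(\alpha\oplus\gamma).
\end{equation}
To define the correction term, let $\ex(\alpha)$ be the least positive exponent in the Cantor normal form of an infinite ordinal $\alpha$. Then $\epsilon(\alpha,\beta)=1$ if $\alpha,\beta$ are infinite and $\ex(\beta)\leq\ex(\alpha)$, and $\epsilon(\alpha,\beta)=0$ otherwise. In particular $\Theta(\alpha,\beta)\leq\alpha\oplus\beta$.

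We first attach to each $\sigma$-compact closed set $F$ a countable ordinal $\kappa_\p(F)$, its escape rank, which measures the failure of compactness as seen by the balls of $\p$. It is monotone in $F$ and equals $1$ on non-empty compact sets. Together with the Cantor-Bendixson rank it controls $\phi_\p$ from both sides, with no assumption on $X$.

\begin{thm}\label{general}
If $\p$ is a presentation of a Polish space $X$ and $F\in\Fc(X)$, then
\[\max\set{|F|_\cb,\kappa_\p(F)}\leq\phi_\p(F)\leq\omega\,\Theta(|F|_\cb,\kappa_\p(F)).\]
\end{thm}

Next we show that every $\sigma$-compact Polish space has a presentation with $\kappa_\p(X)=|X|_{\ks}$. This leads to our main results, which are the next two theorems.

\begin{thm}\label{main}
For a Polish space $X$ the four conditions below are equivalent.
\begin{itemize}
\item[1)] $X$ is $\sigma$-compact.
\item[2)] For some presentation $\p$, the rank $\phi_\p$ has a countable upper bound on the closed discrete subsets of $X$.
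\item[3)] For each presentation $\p$ there is $\gamma_\p<\omega_1$ such that
\[|F|_\cb\leq\phi_\p(F)\leq|F|_\cb+\gamma_\p\qquad\text{for all }F\in\Fc(X).\]
\item[4)] There is a presentation $\p$ such that
\[\phi_\p(F)\leq\omega\,\Theta(|F|_\cb,|X|_{\ks})\qquad\text{for all }F\in\Fc(X).\]
\end{itemize}
\end{thm}

\begin{thm}\label{sharp}
For each $1\leq\lambda<\omega_1$ there is a $\sigma$-compact Polish space $X$ with $|X|_{\ks}=\lambda$ and the following property. For every presentation $\p$ of $X$ and every $1\leq\alpha<\omega_1$, some $F\in\Fc(X)$ satisfies
\[|F|_\cb=\alpha\qquad\text{and}\qquad\phi_\p(F)\geq\omega\,\Theta(\alpha,\lambda).\]
\end{thm}

The equivalence of 1) and 2) is already contained in the proof of \cite[Theorem 0.3]{Q}; the new conditions are 3) and 4). Condition 3) removes from \eqref{old} the factor $|X|_{\ks}$, the factor $\omega$ and the term $\alpha_\p$. Condition 4) has no unspecified constants, and by Theorem \ref{sharp} it is the least bound that depends only on $|F|_\cb$ and $|X|_{\ks}$. For example, if $|X|_{\ks}=k$ is finite and $|F|_\cb=\alpha\geq1$, then the right-hand side of \eqref{old} is at least $\omega\alpha k$, while the optimal bound is $\omega\alpha+\omega(k-1)$. By Quorning's characterization of compactness, 4) cannot hold for all presentations unless $X$ is compact.

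We also obtain a characterization of local compactness among perfect Polish spaces (Corollary \ref{loccomp}), and the exact form of \eqref{oldcompact}.

\begin{thm}\label{compact}
Let $F$ be a non-empty countable compact subset of a Polish space $X$. Write $|F|_\cb=\alpha+1$, and let $q$ be the number of points in the $\alpha$-th derived set of $F$. As $\p$ ranges over the presentations of $X$,
\[\max_\p\phi_\p(F)=\omega\alpha+\lfloor\log_2q\rfloor+1.\]
\end{thm}

Several ingredients come from earlier work. The use of many disjoint balls to produce a limit point is taken from \cite[Lemma 4.8]{Q}, and the upper bound in Theorem \ref{compact} can also be read off from that lemma. The derivative behind $\kappa_\p$ is a metric analogue of the pruning that leads to superperfect trees in the Baire space, see \cite{K77}. Natural sums occur in Telg\'arsky's formula for the derived sets of a product \cite{T}, although we do not use that formula.

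Section 1 recalls the ranks $\phi_\p$ and treats the operation $\Theta$. Section 2 introduces the escape rank, and in Section 3 we minimize it over all presentations. The four theorems above are proved in Section 4.

\section{Preliminaries}

Throughout, $X$ is a non-empty Polish space. Juxtaposition of ordinals denotes the usual ordinal product, so that $\omega(\alpha+1)=\omega\alpha+\omega$.

For $F\in F(X)$ we write $F^\alpha$ for the $\alpha$-th Cantor-Bendixson derivative. The set $F$ is countable exactly when some $F^\alpha$ is empty, and $|F|_\cb$ is then the least such $\alpha$. We will use that $(F\cup G)^\alpha=F^\alpha\cup G^\alpha$ for closed $F,G$, and that $F^\alpha\cap U$ depends only on $F\cap U$ when $U$ is open.

For a Polish space $Y$ put $Y_{[0]}=Y$, let $Y_{[\beta+1]}$ be the set of points of $Y_{[\beta]}$ with no compact neighbourhood in $Y_{[\beta]}$, and take intersections at limit stages. These sets are closed, and $U_{[\beta]}=U\cap Y_{[\beta]}$ for open $U\subseteq Y$. The countable ordinal at which the sequence stabilizes is the \textbf{$\ks$-rank} $|Y|_{\ks}$. By the Baire category theorem, $Y$ is $\sigma$-compact exactly when the sequence ends with the empty set.

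Let $\p=(X,d,(x_i)_i)$ be a \textbf{presentation} of $X$, that is, $d$ is a complete compatible metric and $(x_i)_i$ is a dense sequence. Put $I=\omega\times\omega$. For $n\in I$ let $c_n=x_{n(0)}$ and $r_n=2^{-n(1)-1}$, and put
\[B(n)=\set{x\mid d(x,c_n)<r_n},\qquad \cB(n)=\set{x\mid d(x,c_n)\leq r_n}.\]
Arbitrary open and closed balls are written $B_d(x,r)$ and $\cB_d(x,r)$. Following \cite{Q}, but leaving $\p$ out of the notation, define
\begin{align*}
n\prec m&\iff n(1)<m(1)\text{ and }\cB(m)\subseteq B(n),\\
n\cw m&\iff\cB(n)\cap\cB(m)=\emptyset.
\end{align*}
A set $A\subseteq I$ is \textbf{$\p$-closed} if $n\prec m\in A$ implies $n\in A$. For $F\in F(X)$ and $A\subseteq I$ let
\begin{align*}
A_F&=\set{n\in I\mid B(n)\cap F\neq\emptyset},\\
D(A)&=\set{n\in A\mid(\exists u,v\in A)\ n\prec u,v\text{ and }u\cw v}.
\end{align*}
Note that $A_X=I$. The iterates $D^\xi$ are formed by taking intersections at limit stages.

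\begin{thm}[{\cite[Theorem 2.2 and Corollary 4.2]{Q}}]\label{quoted}
For $F\in\Fc(X)$ there is a least ordinal $\phi_\p(F)<\omega_1$ with $D^{\phi_\p(F)}(A_F)=\emptyset$. The map $\phi_\p$ is a co-analytic rank on $\Fc(X)$, and $|F|_\cb\leq\phi_\p(F)$.
\end{thm}

We record three elementary facts. The first is immediate, and the others follow by induction on $\xi$ and on $k$, respectively. The first two will often be used without mention.
\begin{itemize}
\item[(P1)] The relation $\prec$ is transitive. If $x\in B(n)$ and $k\in\omega$, there is $m\succ n$ with $m(1)\geq k$ and $x\in B(m)$.
\item[(P2)] The set $D^\xi(A_F)$ is $\p$-closed, and it increases with $F$.
\item[(P3)] If $n\in D^{\xi+k}(A_F)$ and $1\leq k<\omega$, there are $2^k$ elements $m\in D^\xi(A_F)$ with $n\prec m$ and $m(1)\geq k$ whose closed balls are pairwise disjoint.
\end{itemize}

The \textbf{natural sum} $\alpha\oplus\beta$ is obtained by adding the Cantor normal forms of $\alpha$ and $\beta$ coefficientwise. It is commutative and strictly increasing in each variable, and $\alpha\oplus(\beta+1)=(\alpha\oplus\beta)+1$. The ordinals below $\omega^\zeta$ are closed under $\oplus$. For a limit ordinal $\lambda$ we have
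\begin{equation}\label{cont}
\sup_{\gamma<\lambda}(\alpha\oplus\gamma)=\alpha\oplus\lambda\iff\text{no exponent of $\alpha$ is smaller than $\ex(\lambda)$}.
\end{equation}
Indeed, the supremum equals $\tilde\alpha\oplus\lambda$, where $\tilde\alpha$ results from deleting all terms of exponent less than $\ex(\lambda)$ from the normal form of $\alpha$.

The operation $\Theta$ enters our proofs through a recursion, which we take as its definition.

\begin{defi}\label{theta}
By recursion on the second variable, and for each of its values by recursion on the first, put $\Theta(\alpha,0)=0$,
\[\Theta(\alpha,\beta+1)=\sup_{\alpha'<\alpha}\big(\max\set{\Theta(\alpha,\beta),\Theta(\alpha',\beta+1)}+1\big),\]
and $\Theta(\alpha,\lambda)=\sup_{\beta<\lambda}\Theta(\alpha,\beta)$ for limit $\lambda$.
\end{defi}

Thus $\Theta(0,\beta)=0$. For $\alpha\geq1$ the map $\Theta(\alpha,\cdot)$ is strictly increasing, and so
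\begin{equation}\label{supsucc}
\Theta(\alpha,\beta)=\sup_{\gamma<\beta}\Theta(\alpha,\gamma+1).
\end{equation}
The map $\Theta(\cdot,\beta+1)$ is strictly increasing as well. Immediate inductions give $\Theta(\alpha,1)=\alpha$ and $\Theta(1,\beta)=\beta$.

\begin{lem}\label{closedform}
The formulas \eqref{formula} hold for all $\alpha\geq1$. Consequently $\Theta(\alpha,\beta)\leq\alpha\oplus\beta$ for all $\alpha,\beta$.
\end{lem}

\begin{proof}
We use induction along the recursion. The formula at a limit $\lambda$ follows from the earlier cases, since these give $\alpha\oplus\gamma\leq\Theta(\alpha,\gamma+1)\leq\alpha\oplus(\gamma+1)$ for $\gamma<\lambda$.

The formula for $\Theta(\alpha,\beta+1)$ has been noted for $\alpha=1$ and for $\beta=0$, so let $\alpha\geq2$ and $\beta\geq1$. Put $\sigma=\alpha\oplus\beta$ and $\epsilon=\epsilon(\alpha,\beta)$. We have $\Theta(\alpha,\beta+1)=\max\set{S,T}$, where
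\[S=\Theta(\alpha,\beta)+1,\qquad T=\sup_{\alpha'<\alpha}(\Theta(\alpha',\beta+1)+1).\]
The value of $\epsilon(\cdot,\cdot)$ does not change when $1$ is added to an argument. The induction hypothesis and \eqref{cont} therefore give the following.
\begin{itemize}
\item If $\beta$ is a successor, then $S=\sigma+\epsilon$.
\item If $\alpha$ is a successor, then $T=\sigma+\epsilon$.
\item If $\beta$ is a limit, then $S=\big(\sup_{\gamma<\beta}(\alpha\oplus\gamma)\big)+1$. This equals $\sigma+1$ when $\alpha$ is a limit and $\epsilon=1$, and is at most $\sigma$ otherwise.
\item If $\alpha$ is a limit, then $T=\sup_{\alpha'<\alpha}(\alpha'\oplus\beta)\leq\sigma$. Equality holds when $\beta$ is a limit and $\epsilon=0$, because then $\ex(\alpha)<\ex(\beta)$.
\end{itemize}
In every case $S,T\leq\sigma+\epsilon$, with equality for at least one of them.
\end{proof}

\section{The escape rank}

Fix a presentation $\p$ of $X$. In this section we define a second derivative on subsets of $I$, which detects non-compactness, and we compare the resulting rank with the $\ks$-rank.

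We say that a sequence $(m_k)_k$ in $I$ \textbf{escapes} if $m_k(1)\to\infty$ and $(c_{m_k})_k$ has no convergent subsequence. As the radii tend to $0$, the centres may be replaced here by any points $y_k\in\cB(m_k)$.

\begin{lem}\label{escape}
Suppose that $(m_k)_k$ escapes.
\begin{itemize}
\item[1)] The family $(\cB(m_k))_k$ is locally finite. In particular, a compact set meets $\cB(m_k)$ for only finitely many $k$.
\item[2)] Along some subsequence the sets $\cB(m_k)$ are pairwise disjoint.
\end{itemize}
\end{lem}

\begin{proof}
If every neighbourhood of a point $x$ met $\cB(m_k)$ for infinitely many $k$, a subsequence of the centres would converge to $x$. This proves 1). Since $d$ is complete, the set of centres is not totally bounded. So for some $\eta>0$ infinitely many centres are at mutual distance at least $\eta$. Discarding the finitely many terms with $r_{m_k}\geq\eta/2$ gives 2).
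\end{proof}

\begin{defi}
For $A\subseteq I$ let $E(A)$ be the set of $n\in A$ for which there is an escaping sequence $(m_k)_k$ in $A$ with $n\prec m_k$ for all $k$. Iterate $E$ by taking intersections at limit stages. The \textbf{escape rank} $\kappa_\p(F)$ of $F\in F(X)$ is the least $\beta$ with $E^\beta(A_F)=\emptyset$, if there is one.
\end{defi}

Since $I$ is countable, $\kappa_\p(F)$ is countable whenever it is defined. The map $E$ is monotone and sends $\p$-closed sets to $\p$-closed sets. Hence each $E^\beta(A_F)$ is $\p$-closed, and $\kappa_\p$ is monotone under inclusion. By Lemma \ref{escape}, we have $E(A)\subseteq D(A)$ for all $A$, and $E(A_F)=\emptyset$ for compact $F$.

\begin{prop}\label{kappa}
Let $F\in F(X)$.
\begin{itemize}
\item[1)] $A_{F_{[\beta]}}\subseteq E^\beta(A_F)$ for all $\beta$.
\item[2)] $\kappa_\p(F)$ is defined if and only if $F$ is $\sigma$-compact, and in that case $|F|_{\ks}\leq\kappa_\p(F)$.
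\end{itemize}
\end{prop}

\begin{proof}
We prove 1) by induction on $\beta$, where only the successor step needs an argument. Let $x\in B(n)\cap F_{[\beta+1]}$, and let $C\subseteq B(n)$ be a closed neighbourhood of $x$. The closed set $C\cap F_{[\beta]}$ is not compact, so it contains a sequence $(y_k)_k$ with no convergent subsequence. Choose $m_k\succ n$ with $m_k(1)\geq k$ and $y_k\in B(m_k)$. Then $(m_k)_k$ escapes, and $n$ and all $m_k$ lie in $A_{F_{[\beta]}}\subseteq E^\beta(A_F)$. Thus $n\in E^{\beta+1}(A_F)$.

If $\kappa_\p(F)=\beta$, then $F_{[\beta]}=\emptyset$ by 1), so $F$ is $\sigma$-compact and $|F|_{\ks}\leq\beta$. Conversely, let $F=\bigcup_jK_j$ with each $K_j$ compact, and suppose that the sets $E^\beta(A_F)$ stabilize at a non-empty set $A$. Since $E(A)=A$, Lemma \ref{escape} lets us choose $n_0\prec n_1\prec\cdots$ in $A$ with $\cB(n_{j+1})\cap K_j=\emptyset$. By completeness the balls $\cB(n_j)$ shrink to a point. This point lies in $F$, because $F$ is closed and meets each of the balls. But it lies in no $K_j$, which is a contradiction.
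\end{proof}

\section{Choice of presentation}

By Proposition \ref{kappa}, the $\ks$-rank of a $\sigma$-compact space is a lower bound for its escape rank. Here we build a metric for which the two agree.

\begin{thm}\label{optimalmetric}
Every $\sigma$-compact Polish space $X$ has a complete compatible metric $d$ such that $\kappa_\p(X)=|X|_{\ks}$ for all presentations $\p$ with metric $d$.
\end{thm}

Observe that a continuous metric which dominates a complete compatible metric is itself complete and compatible. The first lemma is a classical fact (compare \cite[Section IX.9]{Du}); we include a proof that keeps track of completeness.

\begin{lem}\label{cover}
For each open cover $\mathcal U$ of a Polish space $X$ there is a complete compatible metric $e$ such that every ball $\cB_e(x,1)$ is contained in a member of $\mathcal U$.
\end{lem}

\begin{proof}
Fix a complete compatible metric $\rho\leq1$. Let $\ell(x)$ be the supremum of all $r\in(0,1]$ such that $B_\rho(x,r)$ is contained in a member of $\mathcal U$. The function $\ell$ is positive and $1$-Lipschitz. Hence $x\mapsto g_x=2\rho(x,\cdot)/\ell(x)$ is a continuous map into the bounded functions on $X$ with the supremum norm. Put $e(x,y)=\|g_x-g_y\|_\infty$. Evaluating at $y$ gives
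\[e(x,y)\geq2\rho(x,y)/\ell(x)\geq\rho(x,y).\]
So $e$ is a complete compatible metric, and $\cB_e(x,1)\subseteq\cB_\rho(x,\ell(x)/2)$.
\end{proof}

For the rest of this section let $X$ be $\sigma$-compact and put $\lambda=|X|_{\ks}$. For $1\leq\beta\leq\lambda$, call $S\subseteq X$ \textbf{$\beta$-small} if $\ol S\cap X_{[\gamma]}$ is compact (possibly empty) for some $\gamma<\beta$. Subsets of $\beta$-small sets are $\beta$-small. A point outside $X_{[\beta]}$ belongs to $X_{[\gamma]}\setminus X_{[\gamma+1]}$ for some $\gamma<\beta$, and therefore has a $\beta$-small open neighbourhood. We need a metric in which these neighbourhoods have uniform size away from $X_{[\beta]}$, for all $\beta$ simultaneously.

\begin{lem}\label{uniform}
There is a complete compatible metric $d$ on $X$ with the following properties.
\begin{itemize}
\item[1)] Every ball $\cB_d(x,1)$ is $\lambda$-small.
\item[2)] For all $1\leq\beta<\lambda$ and $\eta>0$ there is $\delta>0$ such that $\cB_d(x,\delta)$ is $\beta$-small whenever $d(x,X_{[\beta]})\geq\eta$.
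\end{itemize}
\end{lem}

\begin{proof}
The $\lambda$-small open sets cover $X$, so Lemma \ref{cover} gives a complete compatible metric $d_0$ satisfying 1). If $\lambda=1$ we are done. Otherwise let $(\beta_j)_j$ list the ordinals in $[1,\lambda)$, each of them infinitely often.

Suppose that a complete compatible metric $d_j$ has been defined. The set
\[V_j=\set{x\in X\mid d_j(x,X_{[\beta_j]})<2^{-j}}\]
and the $\beta_j$-small open sets together cover $X$. Let $e_j$ be the metric given by Lemma \ref{cover} for this cover, and put
\[d_{j+1}=d_j+2^{-j}\min\set{e_j,1}.\]
The metrics $d_j$ increase to a metric $d$ with $d\leq d_j+2^{1-j}$ for all $j$. So $d$ is continuous and dominates $d_0$. It follows that $d$ is complete and compatible, and that it satisfies 1).

Given $\beta$ and $\eta$, choose $j$ with $\beta_j=\beta$ and $3\cdot2^{-j}\leq\eta$, and put $\delta=2^{-j-1}$. If $d(x,X_{[\beta]})\geq\eta$, then $d_j(x,X_{[\beta]})\geq2^{-j}$, that is, $x\notin V_j$. Now $\cB_d(x,\delta)\subseteq\cB_{e_j}(x,1)$, and the latter ball lies in a member of the $j$-th cover. That member contains $x$, so it is not $V_j$, and hence it is $\beta$-small.
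\end{proof}

\begin{proof}[Proof of Theorem \ref{optimalmetric}]
Let $d$ be as in Lemma \ref{uniform}, and let $\p$ be a presentation with metric $d$. By Proposition \ref{kappa} it is enough to show that $E^\lambda(I)=\emptyset$. For $\beta<\lambda$ consider the statement
\begin{itemize}
\item[$(*_\beta)$] if $m_k\in E^\beta(I)$ for all $k$ and $m_k(1)\to\infty$, then $d(c_{m_k},X_{[\beta]})\to0$.
\end{itemize}

\noindent\textbf{Claim:} Let $1\leq\beta\leq\lambda$, and assume $(*_\gamma)$ for all $\gamma<\beta$. If $n\in E^\beta(I)$ and $\delta>r_n$, then $\cB_d(c_n,\delta)$ is not $\beta$-small.

\medskip\noindent\textit{Proof of Claim:} Let $\gamma<\beta$. As $n\in E^{\gamma+1}(I)$, there is an escaping sequence $(m_k)_k$ in $E^\gamma(I)$ with $n\prec m_k$ for all $k$. By $(*_\gamma)$ there are $y_k\in X_{[\gamma]}$ with $d(y_k,c_{m_k})\to0$. The sequence $(y_k)_k$ has no convergent subsequence. Since $c_{m_k}\in B(n)$ and $\delta>r_n$, it is eventually in $\cB_d(c_n,\delta)$. Hence $\cB_d(c_n,\delta)\cap X_{[\gamma]}$ is not compact.\hfill$\lozenge$

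\medskip
We now verify $(*_\beta)$ by induction on $\beta<\lambda$, the case $\beta=0$ being trivial. Let $\beta\geq1$ and $\eta>0$, and take $\delta$ from part 2) of Lemma \ref{uniform}. By the claim, every $n\in E^\beta(I)$ with $r_n<\delta$ satisfies $d(c_n,X_{[\beta]})<\eta$. This gives $(*_\beta)$.

Finally, apply the claim with $\beta=\lambda$ and $\delta=1$. Since $r_n\leq1/2$ for all $n$, part 1) of Lemma \ref{uniform} shows that $E^\lambda(I)$ is empty.
\end{proof}

\section{Comparison with the Cantor-Bendixson rank}

We begin with the estimate behind all our upper bounds. It says that a ball can survive many applications of $D$ only by meeting a high derived set or by surviving many applications of $E$.

\begin{lem}\label{key}
Let $\p$ be a presentation of a Polish space $X$, let $F\in F(X)$ and let $\alpha,\beta<\omega_1$. If $n\in D^{\omega\Theta(\alpha,\beta)}(A_F)$, then
\[\cB(n)\cap F^\alpha\neq\emptyset\qquad\text{or}\qquad n\in E^\beta(A_F).\]
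\end{lem}

\begin{proof}
Denote the assertion, for all $n$, by $H(\alpha,\beta)$. We use induction on $\beta$, and for fixed $\beta$ induction on $\alpha$. If $\alpha=0$ or $\beta=0$, the assertion holds because $n\in A_F$. If $\beta$ is a limit and $\cB(n)\cap F^\alpha=\emptyset$, then $H(\alpha,\gamma)$ gives $n\in E^\gamma(A_F)$ for all $\gamma<\beta$, and so $n\in E^\beta(A_F)$.

It remains to prove $H(\alpha,\beta+1)$ for $\alpha\geq1$. Suppose towards a contradiction that
\[n\in D^{\omega\Theta(\alpha,\beta+1)}(A_F),\qquad\cB(n)\cap F^\alpha=\emptyset,\qquad n\notin E^{\beta+1}(A_F).\]
Put $M=\set{m\in E^\beta(A_F)\mid n\prec m}$. No sequence in $M$ escapes. For otherwise $n$ would belong to the $\p$-closed set $E^\beta(A_F)$, and then to $E^{\beta+1}(A_F)$. Consider the closed set
\[K=\bigcap_{j\in\omega}\ol{\set{c_m\mid m\in M,\ m(1)\geq j}}\subseteq\cB(n).\]
Given points $z_k\in K$, we can choose $m_k\in M$ with $m_k(1)\geq k$ and $d(z_k,c_{m_k})<2^{-k}$. As $(m_k)_k$ does not escape, $(z_k)_k$ has a convergent subsequence. Thus $K$ is compact.

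\medskip\noindent\textbf{Claim:} $K\cap F^{\alpha'+1}\neq\emptyset$ for every $\alpha'<\alpha$.

\medskip\noindent\textit{Proof of Claim:} Put $\mu=\max\set{\Theta(\alpha,\beta),\Theta(\alpha',\beta+1)}$. By Definition \ref{theta} we have $\mu+1\leq\Theta(\alpha,\beta+1)$, so $n\in D^{\omega\mu+k}(A_F)$ for all $k\in\omega$.

Consider any $m\in D^{\omega\mu}(A_F)$ with $n\prec m$. Since $\cB(m)$ misses $F^\alpha$, the hypothesis $H(\alpha,\beta)$ gives $m\in M$. Since $E^{\beta+1}(A_F)$ is $\p$-closed and does not contain $n$, it does not contain $m$. So $H(\alpha',\beta+1)$ gives $\cB(m)\cap F^{\alpha'}\neq\emptyset$.

For each $k\geq1$, (P3) provides $2^k$ such elements $m$ with $m(1)\geq k$ and with pairwise disjoint closed balls. Given any $k-1$ points, one of these balls misses all of them. We can therefore choose recursively $m_k\in M$ with $m_k(1)\geq k$ and pairwise distinct points $y_k\in\cB(m_k)\cap F^{\alpha'}$. As $(m_k)_k$ does not escape, a subsequence of $(c_{m_k})_k$ converges, and its limit $y$ lies in $K$. The distinct points $y_k$ converge to $y$ along the same subsequence, so $y\in F^{\alpha'+1}$.\hfill$\lozenge$

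\medskip
The sets $K\cap F^{\alpha'+1}$, for $\alpha'<\alpha$, form a chain of non-empty compact sets with intersection $K\cap F^\alpha$. Hence $\cB(n)\cap F^\alpha\neq\emptyset$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Since $E(A)\subseteq D(A)$ for all $A$ and both maps are monotone, $E^\xi(A_F)\subseteq D^\xi(A_F)$ for all $\xi$. So $\kappa_\p(F)\leq\phi_\p(F)$, and $|F|_\cb\leq\phi_\p(F)$ is part of Theorem \ref{quoted}. For $\alpha=|F|_\cb$ and $\beta=\kappa_\p(F)$ both $F^\alpha$ and $E^\beta(A_F)$ are empty. By Lemma \ref{key}, so is $D^{\omega\Theta(\alpha,\beta)}(A_F)$.
\end{proof}

\subsection{Additive bounds in $\sigma$-compact spaces}

This subsection contains the proof of Theorem \ref{main}. Besides the upper bound just obtained, we need ways of building sets for which $\phi_\p$ is large and the Cantor-Bendixson rank is small. They will be used again in the proof of optimality.

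Fix a presentation $\p$ of $X$. For countable ordinals $\alpha\geq1$ and $\xi$, let $R(\alpha,\xi)$ be the set of $n\in I$ for which there is $F\in F(X)$ with
\[F\subseteq B(n),\qquad F^\alpha=\emptyset\qquad\text{and}\qquad n\in D^\xi(A_F).\]
We call such an $F$ a \textbf{witness}. It is countable and satisfies $\phi_\p(F)>\xi$. The set $R(\alpha,\xi)$ increases with $\alpha$ and decreases with $\xi$, and singletons show that $R(\alpha,0)=I$.

\begin{lem}\label{build}
Let $n\in I$.
\begin{itemize}
\item[1)] If $u,v\in R(\alpha,\xi)$ satisfy $n\prec u,v$ and $u\cw v$, then $n\in R(\alpha,\xi+1)$.
\item[2)] Suppose that $n\prec m_k\in R(\alpha,\xi_k)$ for all $k$, that $(m_k)_k$ escapes and that $(\xi_k)_k$ is non-decreasing. Then $n\in R(\alpha,\sup_k(\xi_k+1))$.
\item[3)] Suppose that $n\prec m_k\in R(\alpha,\xi_k)$ for all $k$, that $m_k(1)\to\infty$ and that the balls $B(m_k)$ have a common point $y$. Then $n\in R(\alpha+1,\sup_k\xi_k)$.
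\end{itemize}
\end{lem}

\begin{proof}
For 1), take the union of witnesses for $u$ and $v$ and apply (P2). In the other two parts let $G_k$ be a witness for $m_k\in R(\alpha,\xi_k)$.

For 2), we may assume by Lemma \ref{escape} that the balls $\cB(m_k)$ are pairwise disjoint. They form a locally finite family, so $F=\bigcup_kG_k$ is closed and $F^\alpha=\emptyset$. For each $k$ both $m_k$ and $m_{k+1}$ lie in $D^{\xi_k}(A_F)$, and hence $n\in D^{\xi_k+1}(A_F)$.

For 3), put $F=\set y\cup\bigcup_kG_k$. Every point other than $y$ has a neighbourhood that meets only finitely many $G_k$. So $F$ is closed and $F^\alpha\subseteq\set y$, whence $F^{\alpha+1}=\emptyset$. By (P2) we have $n\in D^{\xi_k}(A_F)$ for all $k$.
\end{proof}

The next proposition shows that the escape rank of the whole space is detected by its discrete subsets.

\begin{prop}\label{discrete}
Let $\delta<\omega_1$, and suppose that $\phi_\p(F)\leq\delta$ for all closed discrete $F\subseteq X$. Then $X$ is $\sigma$-compact and $\kappa_\p(X)\leq\delta+1$.
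\end{prop}

\begin{proof}
We show by induction that $E^{\beta+1}(I)\subseteq R(1,\beta)$ for all $\beta<\omega_1$. This is clear for $\beta=0$. Let $\beta>0$ and $n\in E^{\beta+1}(I)$, and take an escaping sequence $(m_k)_k$ in $E^\beta(I)$ with $n\prec m_k$. Choose a non-decreasing sequence $(\gamma_k)_k$ with $\sup_k(\gamma_k+1)=\beta$. Then $m_k\in E^{\gamma_k+1}(I)\subseteq R(1,\gamma_k)$, and part 2) of Lemma \ref{build} gives $n\in R(1,\beta)$.

By assumption $R(1,\delta)$ is empty, so $E^{\delta+1}(I)$ is empty. Now apply Proposition \ref{kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of 3) and 4) implies 2), because $|F|_\cb\leq1$ for discrete $F$. By Proposition \ref{discrete}, condition 2) implies 1).

Assume 1). For every presentation $\p$ the ordinal $\kappa_\p(X)$ is defined and countable by Proposition \ref{kappa}. Theorem \ref{general}, the monotonicity of $\kappa_\p$ and Lemma \ref{closedform} give
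\begin{equation}\label{allP}
\phi_\p(F)\leq\omega\,\Theta(|F|_\cb,\kappa_\p(X))\leq\omega\big(|F|_\cb\oplus\kappa_\p(X)\big)
\end{equation}
for all $F\in\Fc(X)$. Taking $\p$ as in Theorem \ref{optimalmetric}, we obtain 4).

To obtain 3), let $\p$ be arbitrary. Choose a countable $\zeta\geq\omega$ such that $\gamma=\omega^\zeta$ exceeds $\kappa_\p(X)$, and note that $\omega\gamma=\gamma$. Given $F$, write $|F|_\cb=\gamma\mu+\nu$ with $\nu<\gamma$. Then
\[|F|_\cb\oplus\kappa_\p(X)=\gamma\mu+(\nu\oplus\kappa_\p(X))<\gamma(\mu+1).\]
Since $\nu+\gamma=\gamma$, it follows from \eqref{allP} that
\[\phi_\p(F)<\omega\gamma(\mu+1)=\gamma(\mu+1)=|F|_\cb+\gamma.\]
So we may take $\gamma_\p=\gamma$. The left inequality in 3) is part of Theorem \ref{quoted}.
\end{proof}

\begin{remark}
By Proposition \ref{discrete} and \eqref{allP}, a countable bound $\delta$ for $\phi_\p$ on the closed discrete sets yields the explicit bound $\phi_\p(F)\leq\omega(|F|_\cb\oplus(\delta+1))$ on all of $\Fc(X)$.
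\end{remark}

\begin{cor}\label{loccomp}
A Polish space $X$ without isolated points is locally compact if and only if it has a presentation $\p$ with $\phi_\p(F)\leq\omega|F|_\cb$ for all $F\in\Fc(X)$.
\end{cor}

\begin{proof}
If $X$ is locally compact, then it is $\sigma$-compact with $|X|_{\ks}=1$, and Theorem \ref{main} applies because $\Theta(\alpha,1)=\alpha$.

Suppose that $X$ is not locally compact, and let $\p$ be any presentation. As $X$ has no isolated points, part 1) of Lemma \ref{build} shows inductively that $R(1,k)=I$ for all $k\in\omega$. Part 2) then gives $E(I)\subseteq R(1,\omega)$. Since $X_{[1]}\neq\emptyset$, the set $E(I)$ is non-empty by Proposition \ref{kappa}. So some closed discrete $F$ has $\phi_\p(F)>\omega$.
\end{proof}

\subsection{Optimality of the bound}

We now prove Theorem \ref{sharp}. The three parts of Lemma \ref{build} correspond to the three features of the recursion for $\Theta$, and we need spaces in which all three can always be carried out.

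Call a $\sigma$-compact Polish space $Y$ \textbf{wide} if the following holds. Whenever $U\subseteq Y$ is an open set meeting $Y_{[\beta]}$ and $(\gamma_k)_k$ is a sequence of ordinals below $\beta$, there are points $y_k\in U\cap Y_{[\gamma_k]}$ such that no subsequence of $(y_k)_k$ converges in $Y$. For successor $\beta$ this is automatic, so every $\sigma$-compact Polish space of finite $\ks$-rank is wide.

\begin{lem}\label{wide}
For each $\lambda<\omega_1$ there is a wide countable closed set $Y(\lambda)\subseteq\omega^\omega$ with $|Y(\lambda)|_{\ks}=\lambda$.
\end{lem}

\begin{proof}
Put $Y(0)=\emptyset$. For a limit $\lambda$, choose $\lambda_k<\lambda$ increasing to $\lambda$ and put $Y(\lambda)=\bigcup_k(k)\cat Y(\lambda_k)$. This is the topological sum of the spaces $Y(\lambda_k)$, so it is wide and has $\ks$-rank $\lambda$.

For the successor step, let $\ol0$ be the constant zero sequence and put
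\[Y=Y(\lambda+1)=\set{\ol0}\cup\bigcup_{i,k\in\omega}Y^{i,k},\qquad\text{where }Y^{i,k}=0^i\cat(k+1)\cat Y(\lambda).\]
The set $Y$ is closed, and each $Y^{i,k}$ is a clopen copy of $Y(\lambda)$ in $Y$. Hence $Y_{[\lambda]}\subseteq\set{\ol0}$.

Let $U$ be a neighbourhood of $\ol0$ in $Y$ and let $\gamma_k<\lambda$ for $k\in\omega$. For some $i$ we have $Y^{i,k}\subseteq U$ for all $k$. We can pick $y_k\in Y^{i,k}\cap Y_{[\gamma_k]}$, and then $(y_k)_k$ has no convergent subsequence. Applied to a constant sequence with value $\gamma<\lambda$, this shows that $\ol0$ lies in the closed set $Y_{[\gamma]}$ and has no compact neighbourhood there. Therefore $Y_{[\lambda]}=\set{\ol0}$ and $|Y|_{\ks}=\lambda+1$.

The same choice of points verifies wideness for open sets containing $\ol0$. Any other open set that meets $Y_{[\beta]}$ does so inside some $Y^{i,k}$, where the wideness of $Y(\lambda)$ applies.
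\end{proof}

\begin{prop}\label{lower}
Let $X$ be wide, and assume that none of the spaces $X_{[\beta]}$ has an isolated point. Let $\p$ be any presentation of $X$. Then
\[A_{X_{[\beta]}}\subseteq R(\alpha,\xi)\]
whenever $\beta<|X|_{\ks}$, $1\leq\alpha<\omega_1$ and $\xi<\omega\Theta(\alpha,\beta+1)$.
\end{prop}

\begin{proof}
We use induction on $\beta$, and for fixed $\beta$ induction on $\alpha$. Fix both, and let $\Xi$ be the set of $\xi$ with $A_{X_{[\beta]}}\subseteq R(\alpha,\xi)$. It is an initial segment of $\omega_1$ containing $0$. In the three steps below, $n$ is an arbitrary element of $A_{X_{[\beta]}}$.

First, $\xi\in\Xi$ implies $\xi+1\in\Xi$. Indeed, $B(n)$ contains two distinct points of $X_{[\beta]}$. So there are $u,v\in A_{X_{[\beta]}}$ with $n\prec u,v$ and $u\cw v$, and part 1) of Lemma \ref{build} applies.

Second, $\omega\Theta(\alpha,\beta)\in\Xi$. We may assume that $\beta>0$, so that $\omega\Theta(\alpha,\beta)$ is a countable limit ordinal. Let $(\xi_k)_k$ increase strictly to it. By \eqref{supsucc} there are $\gamma_k<\beta$ with $\xi_k<\omega\Theta(\alpha,\gamma_k+1)$. By wideness there is a sequence of points $y_k\in B(n)\cap X_{[\gamma_k]}$ with no convergent subsequence. Choose $m_k\succ n$ with $m_k(1)\geq k$ and $y_k\in B(m_k)$. Then $(m_k)_k$ escapes, and $m_k\in R(\alpha,\xi_k)$ by the induction hypothesis for $\gamma_k$. Part 2) of Lemma \ref{build} gives $n\in R(\alpha,\omega\Theta(\alpha,\beta))$.

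Third, $\omega\Theta(\alpha',\beta+1)\in\Xi$ for each $\alpha'<\alpha$. We may assume that $\alpha'\geq1$. Let $(\xi_k)_k$ increase strictly to $\omega\Theta(\alpha',\beta+1)$. Fix $y\in B(n)\cap X_{[\beta]}$, and choose $m_k\succ n$ with $m_k(1)\geq k$ and $y\in B(m_k)$. By the induction hypothesis for $\alpha'$ we have $m_k\in R(\alpha',\xi_k)$. As $\alpha'+1\leq\alpha$, part 3) of Lemma \ref{build} gives $n\in R(\alpha,\omega\Theta(\alpha',\beta+1))$.

Together the three steps show that, for each $\alpha'<\alpha$, the set $\Xi$ contains all ordinals below
\[\omega\big(\max\set{\Theta(\alpha,\beta),\Theta(\alpha',\beta+1)}+1\big).\]
The supremum of these ordinals over $\alpha'<\alpha$ is $\omega\Theta(\alpha,\beta+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $Y=Y(\lambda)$ be as in Lemma \ref{wide}, and put $X=Y\times\R$. Since $\R$ is locally compact, $X_{[\beta]}=Y_{[\beta]}\times\R$ for all $\beta$. So $X$ is a wide $\sigma$-compact Polish space, $|X|_{\ks}=\lambda$, and no $X_{[\beta]}$ has an isolated point.

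Let $\p$ and $\alpha$ be given, and let $(\xi_k)_k$ increase strictly to $\omega\Theta(\alpha,\lambda)$. By \eqref{supsucc} there are $\beta_k<\lambda$ with $\xi_k<\omega\Theta(\alpha,\beta_k+1)$. Pick $y_k\in Y_{[\beta_k]}$, and pick $m_k\in I$ with $m_k(1)\geq k$ and $(y_k,k)\in B(m_k)$. Then $(m_k)_k$ escapes, and by Proposition \ref{lower} there are witnesses $G_k$ for $m_k\in R(\alpha,\xi_k)$. By Lemma \ref{escape}, the set $G=\bigcup_kG_k$ is closed and $G^\alpha=\emptyset$. By (P2) we have $\phi_\p(G)>\xi_k$ for all $k$, so $\phi_\p(G)\geq\omega\Theta(\alpha,\lambda)$.

The real line, and hence $X$, contains countable closed sets of every countable Cantor-Bendixson rank. Let $F$ be the union of $G$ and such a set of rank $\alpha$. Then $|F|_\cb=\alpha$ and $\phi_\p(F)\geq\phi_\p(G)$.
\end{proof}

\begin{remark}
Suppose that $\p$ is chosen as in Theorem \ref{optimalmetric}. Then the set $F$ just constructed has $\kappa_\p(F)\leq\lambda$. Since $\Theta(\alpha,\cdot)$ is strictly increasing, Theorem \ref{general} forces $\kappa_\p(F)=\lambda$ and $\phi_\p(F)=\omega\Theta(\alpha,\lambda)$. So the upper bound in Theorem \ref{general} is also attained, for every pair of non-zero countable values of $|F|_\cb$ and $\kappa_\p(F)$.
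\end{remark}

\subsection{The exact bound for compact sets}

We end with the proof of Theorem \ref{compact}, for which we quote two results. The first is the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}: two countable compact metrizable spaces are homeomorphic if, for some $\alpha$, their $\alpha$-th derived sets have the same finite non-zero cardinality. The second is the complete version \cite[Lemma 4.10]{Q} of the extension theorem in \cite{B}: a bounded complete compatible metric on a closed subset of a Polish space extends to a complete compatible metric on the whole space.

For a closed set $C\subseteq2^\omega$, let $T_C$ be the tree of finite initial segments of points of $C$. For a tree $T$, let $T'$ be the subtree of nodes with two incompatible extensions in $T$, and let $T^{(\xi)}$ denote the iterates of this operation.

\begin{lem}\label{trees}
For all $\alpha<\omega_1$ and $1\leq q<\omega$ there is a closed set $C=C(\alpha,q)\subseteq2^\omega$ such that $C^\alpha$ has exactly $q$ points and $T_C^{(\omega\alpha+\lfloor\log_2q\rfloor)}$ contains the root.
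\end{lem}

\begin{proof}
We use recursion on $\alpha$, and for fixed $\alpha$ recursion on $q$. Put $C(0,1)=\set{\ol0}$. For $q\geq2$ put
\[C(\alpha,q)=0\cat C(\alpha,\lfloor q/2\rfloor)\ \cup\ 1\cat C(\alpha,\lceil q/2\rceil).\]
The $\alpha$-th derived set has $q$ points. Both nodes of length one survive $\omega\alpha+(\lfloor\log_2q\rfloor-1)$ steps, so the root survives one step more.

For $\alpha>0$ choose a non-decreasing sequence $(\alpha_k)_k$ with $\sup_k(\alpha_k+1)=\alpha$, and put
\[C(\alpha,1)=\set{\ol0}\cup\bigcup_{k\in\omega}0^k\cat1\cat C(\alpha_k,2^k).\]
The $\alpha$-th derived set is $\set{\ol0}$. The root survives $\omega\alpha_k+k$ steps for every $k$, and $\sup_k(\omega\alpha_k+k)=\omega\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Let $\p$ be any presentation. We have $E(A_F)=\emptyset$ and $\Theta(\alpha,1)=\alpha$, so Lemma \ref{key} shows that $\cB(m)$ meets $F^\alpha$ for every $m\in D^{\omega\alpha}(A_F)$. By (P3), the set $D^{\omega\alpha+k}(A_F)$ can be non-empty only if $2^k\leq q$. Hence $\phi_\p(F)\leq\omega\alpha+\lfloor\log_2q\rfloor+1$.

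To attain this value, use the Mazurkiewicz-Sierpi\'nski theorem to identify $F$ with $C(\alpha,q)$. Give distinct points of $F$ the distance $\frac14\cdot8^{-j}$, where $j$ is the length of their longest common initial segment. Extend this metric to a complete compatible metric $d$ on $X$. Let $\p$ be a presentation with metric $d$ whose dense sequence includes every point of $F$.

For $s\in T_F$ of length $|s|$, choose $n_s\in I$ such that $c_{n_s}$ is a point of $F$ extending $s$ and $n_s(1)=3|s|$. Thus $n_s\in A_F$ and $r_{n_s}=\frac12\cdot8^{-|s|}$. If $t$ properly extends $s$, then
\[d(c_{n_s},c_{n_t})+r_{n_t}\leq\left(\tfrac14+\tfrac1{16}\right)8^{-|s|}<r_{n_s},\]
so $n_s\prec n_t$. If $s$ and $t$ are incompatible, with longest common initial segment of length $j$, then
\[r_{n_s}+r_{n_t}\leq\tfrac18\cdot8^{-j}<d(c_{n_s},c_{n_t}),\]
so $n_s\cw n_t$. By induction on $\xi$ it follows that $s\in T_F^{(\xi)}$ implies $n_s\in D^\xi(A_F)$. Lemma \ref{trees} now gives $\phi_\p(F)>\omega\alpha+\lfloor\log_2q\rfloor$.
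\end{proof}

\end{document}
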